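\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\ts}{\vspace{\baselineskip}\noindent{\bf Proof.}$\;\;$}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\CC}{{\bf C}}
\newcommand{\FF}{{\bf F}}
\newcommand{\HH}{{\bf H}}
\newcommand{\PP}{{\bf P}}
\newcommand{\wf}{{\mathfrak f}}
\newcommand{\fp}{{\mathfrak p}}

\title[Superspecial hyperelliptic curves of genus four]
{Hyperelliptic curves of genus four with an automorphism and superspecial reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that there is a superspecial hyperelliptic curve of genus four in every characteristic $p>7$ with $p\not\equiv 11,13,37\bmod 40$. For these primes both the upper and the lower Hasse--Weil bound are attained in genus four over $\FF_{p^2}$. The main step is the construction of two hyperelliptic curves whose Jacobians are isogenous to $E^2\times E'^2$, where $E'$ has complex multiplication by $\QQ(\sqrt{-10})$ and $E$ by $\QQ(\sqrt{-30})$ or $\QQ(\sqrt{-15})$.
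\end{abstract}

\maketitle

\subsection*{Introduction}
A curve in characteristic $p$ is superspecial if its Jacobian is geometrically a product of supersingular elliptic curves. Equivalently, the Cartier operator kills all of its regular differentials. Ekedahl \cite{Ek} bounded the genus of such a curve in terms of $p$, and raised the problem of their existence in genus four. For hyperelliptic curves of genus four this amounts to ten conditions on seven moduli. There is no such curve for $p\leq 13$, see \cite{Ek}, \cite{KH}, but computer searches have found one for each prime from $17$ up to several thousand, see \cite{KH}, \cite{OK}, \cite{Oh}. One thus expects that they exist for all $p\geq 17$.

The known infinite sets of primes come from curves with large automorphism groups. For example, $y^2=x^{10}+1$ is superspecial if $p\equiv -1\bmod 10$, and so is $y^2=x^9+x$ if $p\equiv 9,15\bmod 16$. A non-hyperelliptic example is known for $p\equiv 5\bmod 6$, see \cite{KHH}. Supersingular hyperelliptic curves of genus four, which satisfy a weaker condition, exist in every odd characteristic \cite{Ss}.

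Here we prove existence for all $p>7$ in thirteen of the sixteen residue classes modulo $40$ (Theorem \ref{main}). This falls short of the full expectation: the classes $11$, $13$ and $37$ remain open.

Most of the paper concerns the primes $p\equiv\pm3\bmod 8$. We glue two Abelian surfaces, each having an automorphism of order four, along a subgroup of their five-torsion. The automorphism forces two even theta constants of the resulting fourfold to vanish. If a suitable third one vanishes too, the fourfold is a hyperelliptic Jacobian or a product. Ramanujan's modular equations of degree five turn this condition into a simple relation between two modular functions (Theorem \ref{rel}). We find two solutions with complex multiplication and bound the primes of bad reduction of the corresponding curves (Theorem \ref{cm}). Theta constants of fourfolds with such an automorphism were studied, for another purpose, by van Geemen \cite{vG}.

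For $p\equiv\pm1\bmod 8$ we use the pencil of curves with an action of the quaternion group. It is known to define a Shimura curve \cite{FGP}, and Taniguchi, Ohashi and Takagi \cite{TOT} enumerated its superspecial members by computer. We give a short proof that such members exist.

\section{Abelian fourfolds with an automorphism of order four}

\subsection{The period matrices}\label{per}
Let $t,t'$ be points of the upper half plane $\HH$ and let $\delta\in\{0,1\}$. We define
$$
\Omega\,:=\,\begin{pmatrix}T&S\\S&T'\end{pmatrix},\quad
T=\begin{pmatrix}t&\frac12\\ \frac12&t\end{pmatrix},\quad
T'=\begin{pmatrix}t'&\frac\delta2\\ \frac\delta2&t'\end{pmatrix},\quad
S=\frac{16}{5}\begin{pmatrix}1&2\\2&4\end{pmatrix}.
$$
Let $A=A_\delta(t,t')=\CC^4/(\Omega\ZZ^4+\ZZ^4)$, with the principal polarization
$$
\langle\Omega n+k,\,\Omega n'+k'\rangle\,=\,n\cdot k'-n'\cdot k .
$$
The off-diagonal entries of $\Omega$ lie in $\frac1{10}\ZZ$. So there is an isogeny
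$$
A\,\longrightarrow\,E_t^2\times E_{t'}^2,\qquad E_t:=\CC/(\ZZ t+\ZZ),
$$
whose degree divides a power of $10$.

Let $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $U=\mathrm{diag}(J,-J)$. The matrix $U\Omega\,{}^tU-\Omega$ is integral, and its $(1,2)$ entry is $-1$. Hence $U$ induces an automorphism $\sigma$ of the polarized variety $A$, with $\sigma^2=-1$. Moreover, $\langle v,\sigma v\rangle$ is odd when $v$ is the first column of $\Omega$.

We call $(t,t')$ \emph{admissible} if $\QQ(t)$, $\QQ(t')$ and $\QQ(i)$ are three distinct imaginary quadratic fields.

\subsection{Proposition}\label{indec}
If $(t,t')$ is admissible, then $A$ is indecomposable as a principally polarized Abelian variety.

\ts
Let $A_1\sim E_t^2$ and $A_2\sim E_{t'}^2$ be the images of $\CC^2\times 0$ and $0\times\CC^2$. They are orthogonal, and they are the isotypic components of $A$. No elliptic curve in $A$ has an automorphism of order four. So the only $\sigma$-stable Abelian subvarieties are $0$, $A_1$, $A_2$ and $A$.

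A vector $\Omega n+k$ lies in $\CC^2\times 0$ if and only if $n_3=n_4=0$, $5\mid n_1+2n_2$ and $(k_3,k_4)=-(n_1,n_2)S$. Thus the polarization has type $(1,5)$ on $A_1$, and neither $A_1$ nor $A_2$ is a principally polarized factor.

The automorphism $\sigma$ permutes the indecomposable factors of $A$, with orbits of length at most two. By the above there is only one orbit. So if $A$ is decomposable, then $A=B\times\sigma B$. For $b,b'$ in the lattice of $B$ and $v=b+\sigma b'$ we then have $\langle v,\sigma v\rangle=-2\langle b,b'\rangle$. This is always even, in contradiction with Section \ref{per}.
\qed

\subsection{Theta constants}\label{thetas}
We write $e(z)=\exp(2\pi iz)$ and $\zeta=e(1/5)$. We identify $x=(x_1,x_2)$ with $x_1+ix_2$ and put $N(x)=x_1^2+x_2^2$. For $x\in\frac12\ZZ[i]$ let
$$
\ell(x)\,:=\,x_1+2x_2\,\in\,\FF_5,\qquad\mbox{so that}\quad \ell(ix)=2\ell(x).
$$
Let $m=(\alpha\alpha';\beta\beta')$ be a characteristic, with $\alpha,\alpha',\beta,\beta'\in\{0,1\}^2$. Its theta constant at $\Omega$ is
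\begin{equation}\label{theta}
\theta_m\,=\sum_{x\in\ZZ^2+\alpha/2}\ \sum_{y\in\ZZ^2+\alpha'/2} a(x)\,b(y)\,\zeta^{\ell(x)\ell(y)},
\end{equation}
where
$$
a(x)=e\Big(\frac{tN(x)+x_1x_2+\beta\cdot x}{2}\Big),\qquad
b(y)=e\Big(\frac{t'N(y)+\delta y_1y_2+\beta'\cdot y}{2}\Big).
$$
For four choices of $(\alpha';\beta')$ the ratio $b(iy)/b(y)$ is constant:
$$
\begin{array}{c|cccccc}
(\alpha';\beta')&(00;00)&(00;11)&(11;00)&(11;11)&(11;10)&(11;01)\\ \hline
\delta=0&1&1&1&-1&&\\
\delta=1&1&1&&&i&-i
\end{array}
$$
The last row also applies to $a$.

The substitution $U:(x,y)\mapsto(ix,-iy)$ preserves $\ell(x)\ell(y)$. So if both $a$ and $b$ occur in the table, the theta function with characteristic $m$ is an eigenfunction of $\sigma$, and its divisor is $\sigma$-stable. In that case we call $m$ \emph{invariant}. The eigenvalue is $-1$ for the even characteristics
$$
\begin{array}{lll}
m_1=(0011;0011),&m_2=(0011;1111)&\quad\mbox{if }\delta=0,\\
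m_1=(1111;1001),&m_2=(1111;0110)&\quad\mbox{if }\delta=1.
\end{array}
$$
Therefore $\theta_{m_1}=\theta_{m_2}=0$ for all $t,t'$.

\subsection{Proposition}\label{hyp}
Let $(t,t')$ be admissible. Assume that $\theta_{m_3}=0$ for an even characteristic $m_3$ such that $m_1+m_2+m_3$ is odd. Then $A$ is the Jacobian of a smooth curve
$$
C:\quad y^2\,=\,x(x^2-\lambda_1)(x^2-\lambda_2)(x^2-\lambda_3)(x^2-\lambda_4),\qquad \lambda_j\in\overline{\QQ},
$$
and $\sigma$ is induced by an automorphism of $C$ which lifts $x\mapsto -x$.

\ts
The Schottky form vanishes exactly on the Jacobians and the products of Jacobians. It is a multiple of $r_1^2+r_2^2+r_3^2-2r_1r_2-2r_1r_3-2r_2r_3$, where $r_1,r_2,r_3$ are the products of the eight theta constants with characteristics $(0000;0{*}{*}{*})$, $(0000;1{*}{*}{*})$ and $(1000;0{*}{*}{*})$ respectively \cite{Ig2}.

Taking each $*$ to be $0$ gives an azygetic triple, that is, three even characteristics with odd sum. The symplectic group is transitive on such triples \cite[V.6]{Ig1}. So the Schottky form vanishes at $A$. By Proposition \ref{indec}, $A$ is the Jacobian of a smooth curve $C$. This curve is defined over $\overline{\QQ}$, since $A$ has complex multiplication.

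By Torelli's theorem one of $\pm\sigma$ comes from an automorphism of $C$. Its square acts as $-1$ on $A$, so $C$ is hyperelliptic and both signs occur. We choose a coordinate in which the induced involution of $\PP^1$ is $x\mapsto -x$. The hyperelliptic involution $\sigma^2$ fixes all points above $0$ and $\infty$, so these are branch points.
\qed

\subsection{Lemma}\label{good}
In the situation of Proposition \ref{hyp}, let $(x_1,y_1)$ and $(x_2,y_2)$ be the theta constants of two disjoint pairs of invariant characteristics, each pair having sum $m_1+m_2$. Assume that these four numbers are non-zero, and put
$$
R_1=\frac{x_1x_2}{y_1y_2},\qquad R_2=\frac{x_1y_2}{x_2y_1},\qquad R_3=\frac{x_1y_1}{x_2y_2}.
$$
Let $\fp\nmid 2$ be a finite place of $\overline{\QQ}$ at which all $R_j$ and all $R_j^8-1$ are units. Then $C$ has good reduction at $\fp$.

\ts
We use the description of the theta constants of a hyperelliptic curve in \cite[IIIa]{Tata}. The ten even characteristics with vanishing theta constant correspond to the branch points. Hence $m_1,m_2$ correspond to $0,\infty$.

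The other even characteristics correspond to the partitions of the branch points into two sets of five. Such a partition is $\sigma$-stable if and only if one part is $\{0,\pm\sqrt{\lambda_j},\pm\sqrt{\lambda_k}\}$. Let $\theta_{jk}$ be its theta constant and let $\{j,k,l,n\}=\{1,2,3,4\}$. The characteristics of $\theta_{jk}$ and $\theta_{ln}$ have sum $m_1+m_2$. Thomae's formula gives
$$
\theta_{jk}^8\,=\,c\,(\lambda_j\lambda_k)^2(\lambda_j-\lambda_k)^4(\lambda_l-\lambda_n)^4,
$$
with $c$ independent of $j,k$.

After renumbering we have $(x_1,y_1,x_2,y_2)=(\theta_{12},\theta_{34},\theta_{13},\theta_{24})$. Put
$$
P_1=(\lambda_1-\lambda_2)(\lambda_3-\lambda_4),\qquad
P_2=(\lambda_1-\lambda_3)(\lambda_2-\lambda_4),
$$
and $P_3=P_2-P_1=(\lambda_1-\lambda_4)(\lambda_2-\lambda_3)$. Then
$$
R_1^8=(\lambda_1/\lambda_4)^4,\qquad R_2^8=(\lambda_2/\lambda_3)^4,\qquad R_3^8=(P_1/P_2)^8.
$$

By assumption $\lambda_1$, $\lambda_4$ and $\lambda_1-\lambda_4$ have the same valuation $v_1$ at $\fp$. Likewise $\lambda_2$, $\lambda_3$ and $\lambda_2-\lambda_3$ have the same valuation $v_2$. Finally $P_1$, $P_2$ and $P_3$ have the same valuation, which must be $v_1+v_2$.

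If $v_1\neq v_2$, then $P_1$ has valuation $2\min(v_1,v_2)$, which is too small. So $v_1=v_2$, and after scaling $x$ the $\lambda_j$ are units. Then the $P_j$ are units, and hence so are all differences $\lambda_j-\lambda_k$.
\qed

\section{Modular equations of degree five}

\subsection{Three modular functions}\label{nu}
Let $\vartheta_2,\vartheta_3,\vartheta_4$ be Jacobi's theta constants, so $\vartheta_3(w)=\sum_n e(n^2w/2)$. Then $\vartheta_j=\eta W_j^2$, where $W_3=\wf$, $W_4=\wf_1$ and $W_2=\wf_2$ are Weber's functions. We define $D_j$ and $\nu_j$ by
$$
D_j\,=\,\vartheta_j(w)^2-\vartheta_j(5w)^2,\qquad
\nu_jD_j\,=\,\vartheta_j(w)^2-5\vartheta_j(5w)^2 .
$$
Put $\eta=\eta(w)$, $\eta_5=\eta(5w)$ and $k_j=W_j(w)/W_j(5w)$. Ramanujan's formulas for the multiplier of degree five \cite[Chapter 19, Entry 13]{B3} read as follows:
\begin{equation}\label{ram}
\begin{array}{lll}
D_3=4\eta_5^2k_3,\quad&D_4=-4\eta_5^2k_4,\quad&D_2=4\eta_5^2k_2,\\[2pt]
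\nu_3D_3=-4\eta^2/k_3,\quad&\nu_4D_4=-4\eta^2/k_4,\quad&\nu_2D_2=4\eta^2/k_2.
\end{array}
\end{equation}
(The last two columns follow from the first by $w\mapsto w+1$ and $w\mapsto-1/(5w)$.) In particular the $D_j$ and $\nu_j$ have no zeroes on $\HH$, and
\begin{equation}\label{nD}
\nu_2D_2^2\,=\,\nu_4D_4^2\,=\,-\nu_3D_3^2\,=\,16\eta^2\eta_5^2 .
\end{equation}

We have $(\nu_j-5)/(\nu_j-1)=\vartheta_j(w)^2/\vartheta_j(5w)^2=(\eta/\eta_5)^2k_j^4$. Multiplying by $\nu_j^2$ shows that the three distinct functions $\nu_j$ are the roots of
\begin{equation}\label{cubic}
X^3-5X^2-hX+h,\qquad h:=(\eta/\eta_5)^6 .
\end{equation}

Let $g:=\nu_2D_2/D_4$ and $D_\pm:=D_4\pm D_2$. By (\ref{nD}) and (\ref{cubic}),
\begin{equation}\label{g}
g^2=\nu_2\nu_4=-\frac{h}{\nu_3}=\frac{\nu_3(5-\nu_3)}{\nu_3-1},\qquad
\nu_4D_4\pm\nu_2D_2=\pm gD_\pm .
\end{equation}
Put $r=\nu_2+\nu_4=5-\nu_3$. Then $\nu_2D_\pm^2=(r\pm2g)D_4^2$ and $(r\pm 2g)^2=r(g^2\pm4g+5)$. Hence
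\begin{equation}\label{d}
(g^2-4g+5)\,D_+^4\,=\,(g^2+4g+5)\,D_-^4 .
\end{equation}
Notice that $D_+$ and $D_-$ do not vanish simultaneously.

From now on these functions are evaluated at $w=2t$. A prime indicates evaluation at $w'$, where $w'=t'$ if $\delta=0$ and $w'=2t'$ if $\delta=1$.

\subsection{The invariant summands}\label{inv}
Let $b$ be a summable function with $b(iy)=b(y)$. Let $B$ be its sum and let $B_0$ be the part of this sum where $\ell(y)=0$. We say that $b$ has \emph{type} $(D',\nu')$ if $B-B_0=D'$ and $B-5B_0=\nu'D'$.

The four non-zero values of $\ell$ contribute equally to $B$. So $\sum_yb(y)\zeta^{r\ell(y)}$ equals $(5-\nu')D'/4$ for $r=0$, and it equals $-\nu'D'/4$ for $r\neq0$. For any $a$ the sum in (\ref{theta}) is therefore
\begin{equation}\label{one}
\frac{D'}{4}\Big(5\sum_{\ell(x)=0}a(x)\,-\,\nu'\sum_xa(x)\Big).
\end{equation}
If moreover $a(ix)=a(x)$ and $a$ has type $(D,\nu)$, this becomes
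\begin{equation}\label{two}
\tfrac1{16}DD'K(\nu,\nu'),\qquad K(\nu,\nu')\,:=\,\nu\nu'-5\nu-5\nu'+5 .
\end{equation}

For the summands with entry $1$ in the table of Section \ref{thetas}, multiplication by $2-i$ shows that $B_0(t')=B(5t')$. Their types are as follows.

If $\delta=0$, the three functions $b$ have sums $\vartheta_j(t')^2$. So their types are $(D_j',\nu_j')$, $j=2,3,4$.

The functions $a$ for $(00;00)$ and $(00;11)$ have sums $\vartheta_4(2t)^2\pm\vartheta_2(2t)^2$, as one sees by writing $x=(1+i)x'$. By (\ref{g}) their types are $(D_\pm,\pm g)$. In the same way, if $\delta=1$ the two functions $b$ have types $(D'_\pm,\pm g')$.

\subsection{Lemma}\label{F}
Let $a$ be the summand for $(\alpha;\beta)=(10;00)$ and put
$$
F=\sum_x a(x),\qquad F_0=\sum_{\ell(x)=0}a(x),\qquad F^*=\sum_x\Big(\frac{\ell(x)}{5}\Big)a(x).
$$
Then
$$
F^2\,=\,-g^2F_0^2,\qquad (F^*)^2\,=\,F^2+2FF_0+5F_0^2 .
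$$
For $(\alpha;\beta)=(10;01)$ the first two sums are $F$ and $-F_0$.

\ts
The Gaussian integer $X=2x$ runs over the class of $1$ modulo $2$, and
$$
a(x)=\chi(X)\,e(tN(X)/8),\qquad \chi(X):=e(\mathrm{Im}(X^2)/16).
$$
Since $X^2\equiv1\bmod 4$, the function $\chi$ is multiplicative. The condition $\ell(X)=0$ means that $1+2i$ divides $X$, and $\chi(1+2i)=i$. So $F_0(t)=iF(5t)$.

In the sum $F$ the terms with $x_2$ odd cancel, and we get
$$
F\,=\,\vartheta_2(t)\vartheta_4(4t)\,=\,2\eta(w)^2\wf(w).
$$
Thus $(F/F_0)^2=-(\eta/\eta_5)^4k_3^2=h/\nu_3=-g^2$. Passing to $(10;01)$ replaces $\chi$ by $\overline\chi$. This leaves $F$ unchanged and changes the sign of $F_0$.

Let $F_r=F_{-r}$ be the part of $F$ where $\ell(X)=r$. We claim that
\begin{equation}\label{quad}
\sum_{r\in\FF_5}F_rF_{2r}\,=\,-FF_0 .
\end{equation}
Let $P$ be the set of pairs $(X,Y)$ with $X\equiv Y\equiv1\bmod 2$ and $X\equiv Y\bmod 2+2i$. For any $X\equiv Y\equiv 1\bmod 2$, exactly one of the pairs $(X,\pm Y)$ lies in $P$. Define
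$$
X'=\frac{Y-iX}{1-i},\qquad Y'=\frac{Y+iX}{1+i}.
$$
The left hand side of (\ref{quad}) is then the sum over $P$ of
$$
\chi(X)\chi(Y)\,e\big(t(N(X)+N(Y))/8\big)\,\big([\ell(X')=0]+[\ell(Y')=0]\big),
$$
where a bracket is $1$ if its condition holds and $0$ otherwise.

If $Y=X+(2+2i)k$, then $X'=X+2ik$ and $Y'=X+2k$. So the map $(X,Y)\mapsto(X',Y')$, which is unitary and has order four, permutes $P$. Moreover,
$$
X^2+Y^2+X'^2+Y'^2\,=\,4\big(X+(1+i)k\big)^2 .
$$
The imaginary part of this number is divisible by $16$, so $\chi(X)\chi(Y)=\overline\chi(X')\overline\chi(Y')$. Summing over $(X',Y')$ gives $-FF_0$, which proves (\ref{quad}).

We thus have $F_0^2+4F_1F_2=-FF_0$, and therefore
$$
(F^*)^2=4(F_1-F_2)^2=(F-F_0)^2-16F_1F_2=F^2+2FF_0+5F_0^2 .
$$
\qed

\subsection{Theorem}\label{rel}
Let $(t,t')$ be admissible. In each of the following cases the assumption of Proposition \ref{hyp} holds, so $A_\delta(t,t')$ is the Jacobian of a smooth hyperelliptic curve:
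\begin{enumerate}
\item[(i)] $\delta=0$ and $g^2\nu_j'^2=-25$ for some $j\in\{2,3,4\}$;
\item[(ii)] $\delta=1$ and $g^2\nu_3'(\nu_3'+5)=25(\nu_3'+1)$.
\end{enumerate}

\ts
(i) Let $b$ be the summand of type $(D_j',\nu_j')$ and let $a$ be one of the two summands of Lemma \ref{F}. This gives two even characteristics. Both become odd when $m_1+m_2=(0000;1100)$ is added. By (\ref{one}) their theta constants are $D_j'(\pm5F_0-\nu_j'F)/4$. The product of these is $-D_j'^2F_0^2(25+g^2\nu_j'^2)/16=0$.

(ii) The even characteristics $(1000;0001)$ and $(1000;0010)$ both become odd when $m_1+m_2=(0000;1111)$ is added. Their second summands are $b_1\pm b_2$, where
\begin{align*}
b_1(y)&=[N(y)\mbox{ even}]\;e(t'N(y)/2),\\
b_2(y)&=[N(y)\mbox{ odd}]\;(-1)^{y_2}e(t'N(y)/2).
\end{align*}
The function $b_1$ has sum $\vartheta_3(2t')^2$ and type $(D_3',\nu_3')$. As $b_2(iy)=-b_2(y)$, there is a number $H$ such that
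$$
\sum_yb_2(y)\zeta^{r\ell(y)}\,=\,\Big(\frac r5\Big)H\qquad(r\in\FF_5).
$$

To compute $H$, write $y=(1+i)y'$ with $y'\in(\ZZ+\frac12)^2$. Then $y_2=y_1'+y_2'$ and $\ell(y)=3y_1'+y_2'$. So, up to sign, $H$ is the product of the values at $3/5$ and at $1/5$ of the odd Jacobi theta function with period $w'$. The triple product formula and (\ref{nD}) give
$$
H^2\,=\,5\,\eta(w')^2\eta(5w')^2\,=\,-5\nu_3'D_3'^2/16 .
$$

The two theta constants are $D_3'(5F_0-\nu_3'F)/4\pm HF^*$. By Lemma \ref{F} their product is $D_3'^2/16$ times
$$
(5F_0-\nu_3'F)^2+5\nu_3'(F^2+2FF_0+5F_0^2)
\,=\,F_0^2\big(25(\nu_3'+1)-g^2\nu_3'(\nu_3'+5)\big),
$$
which is zero.
\qed

\section{Two curves with complex multiplication}

\subsection{Lemma}\label{sing}
Let $\varepsilon=(1+\sqrt5)/2$ and $u=1+\sqrt2$. For either choice of sign there is a point $w\in\HH$ as follows:
\begin{enumerate}
\item[(a)] $w\in\QQ(\sqrt{-10})$, with $\nu_3=5\pm2\sqrt5$ and $g^2=-5$;
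\item[(b)] $w\in\QQ(\sqrt{-15})$, with $g^2=5\varepsilon^{\pm2}$;
\item[(c)] $w\in\QQ(\sqrt{-30})$, with $g^2=-5u^{\pm2}$.
\end{enumerate}

\ts
Let $s=(\nu_3-1)(\nu_3-5)/\nu_3$. From (\ref{nD}) and $\nu_3(w+1)=\nu_4(w)$ we get
$$
s(w)=-\big(\wf(w)\wf(5w)\big)^4,\qquad s(w+1)=\big(\wf_1(w)\wf_1(5w)\big)^4 .
$$
From (\ref{g}) we get $g^2+25/g^2=-2-s-16/s$. The substitution $w\mapsto-1/(5w)$ sends $\nu_3$ to $5/\nu_3$ and $g^2$ to $25/g^2$. So it suffices to find points in the three fields with $s=4$, $s=-16$ and $s=4\varepsilon^4$ respectively.

The identity $\wf_1(z)\wf_1(-2/z)=\sqrt2$ shows that $s=4$ at $w=1+\sqrt{-2/5}$. For the other two cases we use the class invariants \cite[Chapter 34]{B5}
$$
\wf(\sqrt{-15})^{24}=2^{12}\varepsilon^8,\qquad
\wf_1(\sqrt{-30})^{24}=2^6\varepsilon^{12}(3+\sqrt{10})^4 .
$$
By the theory of complex multiplication, their Galois conjugates are the values at the other classes of discriminant $-60$ and $-120$.

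For the first this gives $\wf(\sqrt{-3/5})^{24}=2^{12}\varepsilon^{-8}$. The four conjugates of the second are the values $\wf_1(\sqrt{-n})^{24}$ for $n=\frac2{15},\frac65,\frac{10}3,30$, and these increase with $n$. Hence $\wf_1(\sqrt{-6/5})^{24}=2^6\varepsilon^{12}(3+\sqrt{10})^{-4}$.

Since $\wf$ and $\wf_1$ are positive on the imaginary axis, we find $s=-16$ at $w=\sqrt{-3/5}$ and $s=4\varepsilon^4$ at $w=1+\sqrt{-6/5}$.
\qed

\subsection{Theorem}\label{cm}
For $d=30$ and for $d=15$ there is a hyperelliptic curve $C_d$ of genus four over $\overline{\QQ}$ with the following properties.

There is an isogeny from its Jacobian to $E^2\times E'^2$ whose degree divides a power of $10$. Here $E$ has complex multiplication by $\QQ(\sqrt{-d})$ and $E'$ by $\QQ(\sqrt{-10})$.

The curve $C_d$ has good reduction at every finite place whose residue characteristic is not in the set $\Sigma_d$, where
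$$
\Sigma_{30}=\{2,3,5,13,31,41,569\},\qquad \Sigma_{15}=\{2,3,5,7,17,31,353\}.
$$

\ts
We apply Theorem \ref{rel} and Lemma \ref{good}. We write $\doteq$ for equality up to a fourth root of unity. We will use that if $R=c+is$ with $c^2+s^2=1$, then
\begin{equation}\label{cs}
R^8-1\,=\,8iR^4\,cs\,(c^2-s^2).
\end{equation}
Interchanging the names of $D_+$ and $D_-$ replaces $g$ by $-g$ in (\ref{d}) and in Section \ref{inv}. So we are free to choose the signs of $g$ and $g'$.

\medskip
\emph{The curve $C_{30}$.} Take $\delta=0$. By Lemma \ref{sing} we can choose $t\in\QQ(\sqrt{-30})$ and $t'\in\QQ(\sqrt{-10})$ with
$$
g=i\sqrt5\,u,\qquad \nu_3'=5-2\sqrt5=\sqrt5\,\varepsilon^{-3}.
$$
Then $\nu_2'$ and $\nu_4'$ have sum $2\sqrt5$ and product $-5$, so they are $\sqrt5\,u$ and $-\sqrt5/u$ in some order. The second of these values satisfies condition (i) of Theorem \ref{rel}. This defines $C_{30}$.

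Let $k$ be the index with $\nu_k'=\sqrt5\,u$. Let $x_1,y_1$ be the theta constants for which $a$ has type $(D_\pm,\pm g)$ and $b$ has type $(D_3',\nu_3')$. Let $x_2,y_2$ be those for which $b$ has type $(D_k',\nu_k')$ instead. They are given by (\ref{two}). With $v=u\varepsilon^3$ one has
$$
K(g,\nu_3')=-10i\,\varepsilon^{-3}(v+i),\qquad
K(g,\nu_k')=5(1-\sqrt5\,u)\,v^{-1}(v-i).
$$
The values at $-g$ are the complex conjugates. Since $g+5/g=2\sqrt{-5}$, formula (\ref{d}) shows that $D_\pm\neq0$ and that $(D_+/D_-)^4=-(2+\sqrt{-5})^2/9$.

Now $v-1/v=2\sqrt5+4\sqrt2$, and $D_3'^2/D_k'^2=-v$ by (\ref{nD}). Hence
\begin{align*}
R_1&\doteq\Big(\frac{D_+}{D_-}\Big)^2\doteq\frac{2+i\sqrt5}{3},\\
R_2&\doteq\Big(\frac{v+i}{v-i}\Big)^2=\frac{2(1+\sqrt{10})+i(4\sqrt2-\sqrt5)}{9},\\
R_3&\doteq\frac{4vu^2}{(1-\sqrt5\,u)^2}=6+2\sqrt{10}.
\end{align*}
These are units outside $2$ and $3$. It remains to factor the $R_j^8-1$.

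For $R_1$, formula (\ref{cs}) involves only the primes $2$, $3$ and $5$.

For $R_2$, the numbers $1+\sqrt{10}$ and $4\sqrt2-\sqrt5$ divide $27$. Also $81(c^2-s^2)=7+16\sqrt{10}$ has norm $-3^4\cdot31$.

For $R=6+2\sqrt{10}$, the numbers $R-1$, $R+1$, $R^2+1$ and $R^4+1$ have norms $-15$, $9$, $13^2$ and $41\cdot569$.

So Lemma \ref{good} applies outside $\Sigma_{30}$.

\medskip
\emph{The curve $C_{15}$.} Take $\delta=1$. Choose $t\in\QQ(\sqrt{-15})$ and $t'\in\QQ(\sqrt{-10})$ with
$$
g=\sqrt5/\varepsilon,\qquad \nu_3'=5+2\sqrt5=\sqrt5\,\varepsilon^3,\qquad g'=i\sqrt5 .
$$
As $\nu_3'+5=4\sqrt5\,\varepsilon$ and $\nu_3'+1=4\varepsilon^2$, condition (ii) of Theorem \ref{rel} holds. This defines $C_{15}$.

We have $g+5/g=5$ and $g'+5/g'=0$. So (\ref{d}) gives $(D_+/D_-)^4=9$ and $(D'_+/D'_-)^4=-1$. Let $x_1,y_1,x_2,y_2$ be the theta constants (\ref{two}) with $(\nu,\nu')$ equal to $(g,g')$, $(-g,-g')$, $(g,-g')$ and $(-g,g')$ respectively. One has
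$$
K(g,g')=-5(\varepsilon^{-2}+i\varepsilon),\qquad K(-g,-g')=-(2-i)K(g,g').
$$
The other two values are the complex conjugates of these. Since $(\varepsilon^{-2}+i\varepsilon)^2=-2(2-i)/\varepsilon$, we obtain
$$
R_1\doteq\frac35,\qquad R_2\doteq\frac{3+4i}{5},\qquad R_3\doteq\frac{7+24i}{25}.
$$
Finally $5^8-3^8=2^6\cdot17\cdot353$, $4^2-3^2=7$ and $24^2-7^2=17\cdot31$. By (\ref{cs}), Lemma \ref{good} applies outside $\Sigma_{15}$.
\qed

\section{Superspecial curves}

\subsection{A pencil with an action of the quaternion group}\label{q8}
Let $p$ be an odd prime. In this section $t$ denotes a parameter in $\overline{\FF}_p$, and we consider the curves
$$
X_t:\quad y^2\,=\,x(x^4-1)(x^4+tx^2+1),\qquad t\neq\pm2 .
$$
The automorphisms $\sigma(x,y)=(-x,iy)$ and $\tau(x,y)=(1/x,iy/x^5)$ generate a quaternion group, whose center is generated by the hyperelliptic involution.

Recall that the $a$-number of a curve is the dimension of the kernel of the Cartier operator on its regular differentials. A curve of genus four is superspecial if and only if its $a$-number is $4$. For a curve $y^2=f(x)$ of genus four, the $a$-number is the corank of the Cartier--Manin matrix $(c_{jp-k})_{1\leq j,k\leq4}$, where $f^{(p-1)/2}=\sum c_jx^j$.

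\subsection{Proposition}\label{pm1}
If $p>7$ and $p\equiv\pm1\bmod 8$, then $X_t$ is superspecial for some $t\neq\pm2$.

\ts
We first show that the $a$-number of $X_t$ is constant modulo $4$. Let $V$ be the $i$-eigenspace of $\sigma$ in $H^1_{dR}(X_t)$. The form $(v,v')\mapsto v\cup\tau v'$ on $V$ is symmetric and non-degenerate.

The Hodge filtration and the conjugate filtration are Lagrangian for the cup product, and they are stable under $\sigma$ and $\tau$. So they cut out two maximal isotropic subbundles of $V$ over the $t$-line. The dimension of their intersection is constant modulo $2$, as in \cite{Mu}. Since $\tau$ interchanges the eigenspaces of $\sigma$, this dimension is half the $a$-number.

Next we compute the Cartier--Manin matrix. Write $p=4e\pm1$, with $e$ even, and let $n=(p-1)/2$. Define $\gamma_j\in\FF_p[t]$ by
$$
\big((z^2-1)(z^2+tz+1)\big)^n=\sum_j\gamma_jz^j,\qquad\mbox{so}\quad\gamma_{4n-j}=(-1)^n\gamma_j .
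$$
Put $k=n-e$ and $l=n+e$. Up to permutations and sign changes of rows and columns, the matrix is the direct sum of two copies of
$$
\begin{pmatrix}\gamma_k&\gamma_{k-1}\\ \gamma_{l-1}&\gamma_l\end{pmatrix}.
$$
At $t=0$ an entry $\gamma_j$ is non-zero if and only if $4\mid j$. As $l-k=2e$ is divisible by $4$, this block is then either zero or invertible. Therefore every $X_t$ has $a$-number $0$ or $4$, and it suffices to find a zero $t\neq\pm2$ of
$$
\Delta\,=\,(\gamma_k\gamma_l-\gamma_{k-1}\gamma_{l-1})^2 .
$$

The degree of $\gamma_j$ is at most $\min(j,n)$. The leading terms of $\gamma_k$ and $\gamma_l$ are $\pm\binom nkt^k$ and $\pm\binom n{e/2}t^n$. So $\Delta$ has degree $2(k+n)=4n-2e$.

On the other hand, the determinant of the Cartier--Manin matrix is a relative invariant, of degree $4n$, of binary forms of degree ten. We restrict it to the pencil
$$
x_0x_1(x_0^4-x_1^4)\big(t_0(x_0^4+x_1^4)+t_1x_0^2x_1^2\big),\qquad t=t_1/t_0 .
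$$
This gives a form of degree $4n$ in $t_0,t_1$ with a zero of order $2e$ at $t=\infty$. The substitutions $(ix_0,x_1)$ and $(x_0+x_1,x_0-x_1)$ preserve the pencil and permute the members $t=\infty,2,-2$ transitively. So these three members account for exactly $6e$ zeroes. As $4n\geq8e-4>6e$ for $p>7$, there is a further zero.
\qed

\subsection{Theorem}\label{main}
Let $p>7$ be a prime with $p\not\equiv11,13,37\bmod40$. Then there is a superspecial hyperelliptic curve of genus four over $\overline{\FF}_p$.

\ts
If $p\equiv\pm1\bmod8$, we apply Proposition \ref{pm1}. If $p\equiv19\bmod40$, then $10$ divides $p+1$. The curve $y^2=x^{10}+1$ is then a quotient of the superspecial Fermat curve of degree $p+1$ by a group of order prime to $p$, so it is superspecial.

The remaining classes are $p\equiv3,21,27,29\bmod 40$. For these
$$
\Big(\frac{2}{p}\Big)=\Big(\frac{-10}{p}\Big)=-1,\qquad\mbox{hence}\qquad
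\Big(\frac{-15}{p}\Big)\Big(\frac{-30}{p}\Big)=-1 .
$$
So $p$ is inert in $\QQ(\sqrt{-10})$, and it is inert in $\QQ(\sqrt{-d})$ for one $d\in\{15,30\}$.

Every prime greater than $5$ in $\Sigma_{15}\cup\Sigma_{30}$ is either $13$ or congruent to $\pm1\bmod 8$. Thus $C_d$ has good reduction at the places above $p$. By Deuring's theorem, $E$ and $E'$ have supersingular reduction there. The isogeny of Theorem \ref{cm} has degree prime to $p$, so its reduction preserves the $a$-number. Therefore the reduction of $C_d$ is superspecial.
\qed

\subsection{Corollary}
For $p$ as in Theorem \ref{main} there are hyperelliptic curves of genus four over $\FF_{p^2}$ with $p^2+1+8p$ and with $p^2+1-8p$ rational points.

\ts
A superspecial curve has a model over $\FF_{p^2}$ whose Frobenius endomorphism acts on the Jacobian as $p$ or as $-p$, see \cite[Section 1]{Ek}. The twist by the hyperelliptic involution has the opposite sign.
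\qed

\subsection{Remark}
Two of the three excluded classes contain a prime, namely $11$ or $13$, for which there is no superspecial hyperelliptic curve of genus four \cite{KH}. So a construction for these two classes must allow for exceptional primes.

\end{document}
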